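# Optimal strong approximation of fractional SDEs with irregular drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal rate of strong approximation for stochastic differential equations driven by additive fractional Brownian motion of any Hurst index $H\in(0,1)$. The drift has Hölder–Besov smoothness $\alpha\in(1-\frac1{2H},2)$, so for $H<1/2$ it may be a distribution. The smallest worst-case error attainable from $n$ linear measurements of the noise is of exact order $n^{-1/2-\alpha H}$. For $\alpha<1$ this rate is attained from equidistant values of the noise. The lower bound holds in probability, for one fixed drift, and for all randomized algorithms which choose arbitrary continuous linear functionals adaptively. In particular, the known order $1/2+\alpha H$ of the Euler scheme cannot be improved by any such method. Both bounds come from the smoothness of the paths of the Jacobian of the flow.

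## 1 Introduction

Fractional noise restores well-posedness of differential equations with irregular coefficients. Catellier and Gubinelli (2016) showed that a drift of smoothness $\alpha>1-1/(2H)$ suffices, where $H$ is the Hurst index. It is then a basic question of stochastic numerics how accurately the solution can be computed from finitely many observations of the noise.

We show that the answer is $n^{-1/2-\alpha H}$, down to the threshold of Catellier and Gubinelli. Neither adaptive step sizes nor additional integrals of the noise improve this rate.

Upper bounds have been studied much more than lower bounds. For $\alpha\in[0,1]$ above the threshold, Butkovsky, Dareiotis and Gerencsér (2021) prove that the Euler scheme has order $\min(1/2+\alpha H,1)-\epsilon$. For $\alpha<0$, Goudenège, Haress and Richard (2025) obtain the order $1/(2-2\alpha)-\epsilon$ for a tamed Euler scheme. Lower bounds for smooth coefficients go back to Clark and Cameron (1980) for Brownian motion and to Neuenkirch (2008) for $H>1/2$.

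For irregular drift and $H=1/2$, Müller-Gronbach and Yaroslavtseva (2023) introduced a coupling of the noise and proved that the order $3/4$ is optimal for discontinuous drifts. The work closest to ours is Ellinger, Müller-Gronbach and Yaroslavtseva (2025). Using a Weierstrass drift, they show that the order $(1+\alpha)/2$ is optimal for $H=1/2$ and $\alpha\in(0,1)$. Both results concern evaluations of Brownian motion at fixed times. This restriction matters, since Yaroslavtseva (2022) beats the order $3/4$ by adaptive sampling. To our knowledge, the optimal rate over Hölder classes with $\alpha<1$ has remained open for every $H\ne1/2$, and for adaptive methods also when $H=1/2$.

Our approach is taken from functional data analysis. Berger and Holzmann (2025) found that the rate for estimating derivatives of a mean function is governed by the Hölder exponent $\beta$ of the sample paths. For their upper bound, weights which annihilate polynomials on a window of length $h$ reduce a random path to size $h^\beta$. One of their lower bounds hides a bump between the design points, and another measures a rescaled bump in the Cameron–Martin norm of a fractional Gaussian process.

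We apply the first device to the Jacobian of the flow, whose paths have smoothness $\beta=1+(\alpha-1)H$. We combine the other two to split the noise into a part which is revealed to the algorithm and independent bumps of width $h$ and height $h^H$. An inequality for quadratic forms then shows that adaptive measurements cannot recover the joint effect of these bumps.

Section 2 contains the model and the results, and Section 3 discusses their scope. The two theorems are proved in Section 4. The regularity estimates for the Jacobian are derived in the Appendix.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|_\infty$ for the supremum norm, and $\|\cdot\|_{L^2}$ for the $L^2$-norm in time. Functions on $[0,1]$ are extended by zero, and $\hat v$ is the Fourier transform of $v$. Unless stated otherwise, constants and the symbols $\lesssim$, $\asymp$ depend only on $H,\alpha,L,d$ and the moment index $p$.

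## 2 Optimal rates of convergence for strong approximation

Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst index $H\in(0,1)$, let $x_0\in\mathbb R^d$, and consider
$$
X_t=x_0+\int_0^t b(X_s)\,ds+B_t,\qquad t\in[0,1].\tag{1}
$$
The aim is to approximate $X_1$. Throughout the paper we assume that
$$
1-\frac1{2H}<\alpha<2,\qquad\text{and we set}\qquad \beta=1+(\alpha-1)H\in(1/2,\,1+H).\tag{2}
$$

### 2.1 Smoothness classes of drifts and admissible algorithms

Fix a smooth radial function $\chi$ which equals one on $\{|z|\le1\}$ and zero on $\{|z|\ge2\}$. The Littlewood–Paley blocks $b_0,b_1,\dots$ of a tempered distribution $b$ are given by the Fourier multipliers $\chi(z)$ and $\chi(2^{-k}z)-\chi(2^{1-k}z)$, $k\ge1$. For $L>0$ let
$$
\mathcal H(\alpha,L)=\big\{b:\ \|b_k\|_\infty\le L2^{-k\alpha}\text{ for all }k\ge0\big\}.
$$
For positive non-integer $\alpha$ this is a Hölder ball, up to equivalence of norms.

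We use the following well-posedness result (Catellier and Gubinelli, 2016; Galeati and Gerencsér, 2025). For $b\in\mathcal H(\alpha,L)$, equation (1) has a unique strong solution $X$. The classical solutions with drifts $b_0+\dots+b_m$ converge to $X$ in $L^p(\Omega;C[0,1])$ as $m\to\infty$, for every $p<\infty$. For $\alpha\le0$, the integral in (1) is understood through such smooth approximations.

An *algorithm* has access to a random seed $U$ independent of $B$, and it observes $y_j=\mu_j(B)$ for $j=1,\dots,\nu$. Each $\mu_j$ is a continuous linear functional on $C([0,1];\mathbb R^d)$, chosen measurably from $(U,y_1,\dots,y_{j-1})$. The number $\nu$ is a stopping time for these data. The output $\hat X$ is a measurable function of $(U,y_1,\dots,y_\nu)$, and the *cost* is $\mathbb E\nu$. The algorithm may depend on $b$, $x_0$ and $H$ in any way. We set
$$
e_{n,p}(b)=\inf\big\{\|X_1-\hat X\|_p:\ \hat X\text{ has cost at most }n\big\}.
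$$

**Example.** This class contains Euler and Runge–Kutta schemes with fixed, random or adaptive steps. It also contains methods which use time integrals, wavelet coefficients or Karhunen–Loève coefficients of $B$.

### 2.2 Upper and lower bounds

For $\alpha<1$ let $\mathcal D_n$ be the $\sigma$-field generated by $B_{i/n}$, $1\le i\le n$. For $\alpha\ge1$ add the integrals $\int_{(i-1)/n}^{i/n}B_s\,ds$.

**Theorem 1 (Upper bounds).** *Under (2), for every $p\in[1,\infty)$ there is a constant $C$ such that for all $n\ge1$ and $x_0\in\mathbb R^d$,*
$$
\sup_{b\in\mathcal H(\alpha,L)}\big\|X_1-\mathbb E[X_1\mid\mathcal D_n]\big\|_p\le C\,n^{-1/2-\alpha H}.
$$

**Remark (Comparison with earlier rates).** For $\alpha<0$, the inequality $1/2+\alpha H>1/(2-2\alpha)$ is equivalent to $\alpha>1-1/(2H)$. Thus the exponent exceeds that of Goudenège, Haress and Richard (2025) for every negative $\alpha$ in (2). For $0\le\alpha<1$, the theorem removes both the $\epsilon$ and the cap at order one from the Euler bound, using the same values of $B$.

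**Theorem 2 (Lower bounds).** *Under (2) there are a power of two $q$ and a constant $c>0$, depending only on $H,\alpha,L$, with the following property. Let $e_1$ be the first unit vector and*
$$
b^*(x)=L\sum_{j\ge1}q^{-j\alpha}\sin(q^jx_1)\,e_1\ \in\ \mathcal H(\alpha,L).
$$
*For equation (1) with drift $b^*$, every $x_0$, every $n\ge1$ and every algorithm of cost at most $n$,*
$$
\mathbb P\big(|X_1-\hat X|\ge c\,n^{-1/2-\alpha H}\big)\ge c .
$$

Since $\mathcal D_n$ is generated by at most $2dn$ functionals, the two theorems give the following.

**Corollary 3 (Rates of convergence).** *Under (2), for every $p\in[1,\infty)$ and $n\ge2d$,*
$$
\sup_{b\in\mathcal H(\alpha,L)}e_{n,p}(b)\asymp e_{n,p}(b^*)\asymp n^{-1/2-\alpha H}.
$$
*For $\alpha<1$ the same holds if only point evaluations of $B$ are allowed, whether adaptive or not.*

**Remark (Discussion of lower bounds).** For $0<\alpha<1$ and $\alpha H\le1/2$, the Euler scheme is therefore optimal among all algorithms, up to a factor $n^\epsilon$. For $H=1/2$, Theorem 2 extends the lower bound of Ellinger, Müller-Gronbach and Yaroslavtseva (2025) from fixed evaluation times to adaptive linear measurements. The choice of a Weierstrass drift follows their paper, but the proof is different and does not need independent increments.

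### 2.3 Smoothness of the paths of the Jacobian

Call a drift *finite* if $b=\sum_{k=0}^mb_k$, where $\|b_k\|_\infty\le L2^{-k\alpha}$ and $\hat b_k$ is supported in $\{2^{k-1}\le|z|\le2^{k+1}\}$, or in $\{|z|\le2\}$ for $k=0$. By Bernstein's inequality, $\|\nabla^jb_k\|_\infty\lesssim2^{k(j-\alpha)}$ for $j=1,2$. All bounds below are uniform in $m$ and $x_0$.

For a finite drift put
$$
\theta=X-B,\qquad A^k_t=\int_0^t\nabla b_k(X_r)\,dr,\qquad A=\sum_kA^k .
$$
For $s\le t$, the Jacobian $J_{s,t}$ solves $\partial_sJ_{s,t}=-J_{s,t}\nabla b(X_s)$ with $J_{t,t}=I$. The map $B\mapsto X_t$ is continuously differentiable with bounded derivative. By variation of constants, its derivative in the direction of a continuous path $\varphi$ with $\varphi(0)=0$ is
$$
\varphi(t)+\int_0^tJ_{s,t}\nabla b(X_s)\varphi(s)\,ds=\int_0^tJ_{s,t}\,d\varphi(s).\tag{3}
$$

Estimates of the following two kinds are familiar from regularization by noise; see Catellier and Gubinelli (2016), Lê (2020) and Galeati and Gerencsér (2025). We need them frequency by frequency, and prove them in the Appendix.

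**Lemma 1 (Oscillatory integrals).** *Let $b$ be finite and $\lambda\ge1$. Suppose that $\|f\|_\infty\le1$ and that $\hat f$ is supported in $\{\lambda/2\le|z|\le2\lambda\}$. Then for $0\le s<t\le1$ and $p\ge1$,*
$$
\Big\|\int_s^tf(X_r)\,dr\Big\|_p\le C\sqrt p\,\min\big\{t-s,\ (t-s)^{1/2}\lambda^{-1/(2H)}\big\}.
$$
*Moreover $\|\theta_t-\theta_s\|_p\le C\sqrt p\,(t-s)^{H_1}$, where $H_1=\min(1,H+1/2)>H$. The constant $C$ does not depend on $p$. In particular, $\|X_t-X_s\|_p\lesssim(t-s)^H$.*

For a process $Y$ on an interval $T$ and $\zeta\in\{0,1\}$, let
$$
E_{\zeta,p}(Y,T)=\inf_P\ \sup_{u\in T}\|Y_u-P(u)\|_p,
$$
where $P$ ranges over polynomials of degree at most $\zeta$ with random coefficients. Fix $\beta_0$ with $\max(1/2,\beta/2)<\beta_0<\min(\beta,1)$, and set
$$
w(x)=\min\big\{x^{2-\alpha},\ x^{1-\alpha-1/(2H)}\big\},\qquad x>0.
$$
By (2), $w$ decays polynomially both at zero and at infinity.

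**Lemma 2 (Smoothness of the Jacobian).** *Let $b$ be finite and $p\ge1$.*

*i) There is a random variable $M$, with all moments bounded by constants, such that for $s\le u\le t$,*
$$
|J_{s,t}|\le M,\qquad \big|J_{u,t}-J_{s,t}+J_{s,t}(A_u-A_s)\big|\le M(u-s)^{2\beta_0}.
$$
*If $d=1$, then also $J_{s,t}\ge1/M$.*

*ii) If $T\subset[0,1]$ has length $h$, then $E_{1,p}(A^k,T)\lesssim h^\beta\,w(2^kh^H)$.*

*iii) If $T\subset[0,t]$ has length $h$, then $E_{1,p}(J_{\cdot,t},T)\lesssim h^\beta$. For $\alpha<1$ also $E_{0,p}(J_{\cdot,t},T)\lesssim h^\beta$.*

## 3 Concluding remarks

The optimal exponent can be written as $\beta+H-1/2$. A bump of width $1/n$ and height $n^{-H}$ moves $X_1$ by about $n^{-\beta-H}$, and $n$ such contributions add up in mean square. The condition $\alpha>1-1/(2H)$ says precisely that the resulting error is smaller than the height of a bump.

As in the lower bounds quoted in Section 1, our cost counts observations of the noise. The conditional expectation in Theorem 1 is optimal in this sense, but we do not claim that it can be computed with $O(n)$ arithmetic operations. We leave open whether such a scheme attains the rate for $\alpha<0$. The critical case $\alpha=1-1/(2H)$ and multiplicative noise are not treated.

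## 4 Proofs for Section 2.2

For a piecewise $C^1$ function $v$ on $[0,1]$, define $\int v\,dB$ by integration by parts on each piece. Each coordinate of this integral has variance
$$
\|v\|_H^2=c_H\int_{\mathbb R}|\hat v(z)|^2|z|^{1-2H}\,dz\tag{4}
$$
for a constant $c_H>0$; see Pipiras and Taqqu (2000). For matrix-valued $v$ we sum (4) over the entries.

### 4.1 Proof of Theorem 1

By the approximation result in Section 2.1, we may assume that $b$ is finite. We may also assume $p\ge2$. Let $\zeta=0$ if $\alpha<1$ and $\zeta=1$ otherwise. Let $\Pi_n$ be the $L^2$-projection onto piecewise polynomials of degree at most $\zeta$ on the grid $\{i/n\}$. Write $X_1=F(B)$ and $J=J_{\cdot,1}$.

*Step 1: Reduction to the Jacobian.* We use the rotation argument of Maurey and Pisier (Pisier, 1986). Write $B=\bar B+B^\circ$ with $\bar B=\mathbb E[B\mid\mathcal D_n]$, so that $B^\circ$ is independent of $\mathcal D_n$. Let $B'$ be a copy of $B^\circ$ independent of $B$, and set
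$$
B^\psi=\bar B+B^\circ\cos\psi+B'\sin\psi .
$$
For each $\psi$, the pair $(B^\psi,\partial_\psi B^\psi)$ has the law of $(B,B')$. Jensen's inequality and (3) give
$$
\big\|X_1-\mathbb E[X_1\mid\mathcal D_n]\big\|_p\le\big\|F(B^0)-F(B^{\pi/2})\big\|_p\le\frac\pi2\,\Big\|\int_0^1J\,dB'\Big\|_p .
$$
For deterministic $v$ we have $\int v\,dB^\circ=\int v\,dB-\mathbb E[\int v\,dB\mid\mathcal D_n]$. Since $\int\Pi_nv\,dB$ is $\mathcal D_n$-measurable, this centered Gaussian vector has second moment at most $\|v-\Pi_nv\|_H^2$. Conditioning on $B$, we obtain
$$
\big\|X_1-\mathbb E[X_1\mid\mathcal D_n]\big\|_p\lesssim\big\|\,\|J-\Pi_nJ\|_H\big\|_p.\tag{5}
$$

*Step 2: Decomposition into scales.* For $l\ge0$ let $h_l=2^{-l}/n$ and $D_l=(\Pi_{2^{l+1}n}-\Pi_{2^ln})J$. Lemma 2 iii) and Minkowski's inequality yield
$$
\big\|\,\|D_l\|_{L^2}\big\|_p\le\big\|\,\|J-\Pi_{2^ln}J\|_{L^2}\big\|_p\lesssim h_l^\beta.\tag{6}
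$$
We claim that
$$
\|D_l\|_H\lesssim h_l^{H-1/2}\|D_l\|_{L^2}.\tag{7}
$$

Let $H\ge1/2$. The function $D_l$ integrates to zero over each cell of length $h_l$, so its primitive has $L^2$-norm at most $h_l\|D_l\|_{L^2}$. Now (7) follows from (4) and the bound $|z|^{1-2H}\le h_l^{2H-1}\big(1+(h_lz)^{-2}\big)$.

Let $H<1/2$. Since $D_l$ is affine on cells of length $h_l/2$,
$$
\|D_l(\cdot+y)-D_l\|_{L^2}^2\lesssim\min(1,y/h_l)\,\|D_l\|_{L^2}^2,\qquad y>0.
$$
By Plancherel's theorem, $\|D_l\|_H^2$ is a constant multiple of $\int_0^\infty\|D_l(\cdot+y)-D_l\|_{L^2}^2\,y^{2H-2}dy$. This gives (7) again.

Finally, $J-\Pi_nJ=\sum_lD_l$ in $L^2$. By Fatou's lemma in (4), together with (6) and (7), the right side of (5) is at most a constant times
$$
\sum_{l\ge0}h_l^{\beta+H-1/2}\lesssim n^{-1/2-\alpha H}.\qquad\square
$$

### 4.2 Proof of Theorem 2

The first coordinate of $X$ solves a scalar equation, and the other coordinates of $B$ may be added to the seed. So let $d=1$. We first work with the finite drifts
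$$
b(x)=L\sum_{j=1}^mq^{-j\alpha}\sin(q^jx).
$$
Each summand is one Littlewood–Paley block. Hence the constants in Lemmas 1 and 2 depend neither on $m$ nor on $q$.

We use a small number $\bar\omega\in(0,1)$, which is fixed in Step 4. Given $\bar\omega$, choose $q$ so large that
$$
\sum_{j\in\mathbb Z\setminus\{0\}}w(\omega q^j)\le\omega^{3-\alpha}\qquad\text{for all }\omega\in[\bar\omega/2,\bar\omega].\tag{8}
$$
For $1\le K\le m$ put
$$
\lambda=q^K,\qquad N=\big\lceil(\lambda/\bar\omega)^{1/H}\big\rceil,\qquad h=1/N,\qquad\omega=\lambda h^H\in[\bar\omega/2,\bar\omega],
$$
and $t_i=(i-1)h$. In Steps 1–4, the constants $C,C_1,c_1,c_2$ and those in $\lesssim$ do not depend on $\bar\omega$ or $q$. Terms $o(1)$ refer to $K\to\infty$ with $\bar\omega$ and $q$ fixed. They are uniform in $i$, $x_0$ and $m\ge K$.

*Step 1: Independent bumps inside the noise.* Fix a nonzero $\varphi\in C_c^\infty(0,1)$ with $\int\varphi=0$, and let
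$$
\varphi_i(t)=h^H\varphi\big((t-t_i)/h\big),\qquad i=1,\dots,N.
$$
For $a\in\mathbb R^N$ and $\Phi=\sum_ia_i\varphi_i$, the disjoint supports give
$$
\|\Phi\|_{L^2}^2=h^{2H+1}|a|^2\|\varphi\|_{L^2}^2,\qquad\|\Phi''\|_{L^2}^2=h^{2H-3}|a|^2\|\varphi''\|_{L^2}^2.
$$
Since $|z|^{2H+1}\le h^{-2H-1}(1+h^4z^4)$, it follows that
$$
\int|\hat\Phi(z)|^2|z|^{2H+1}dz\lesssim\big(\|\varphi\|_{L^2}^2+\|\varphi''\|_{L^2}^2\big)|a|^2 .
$$
Multiply $\varphi$ by a small constant depending only on $H$. Then Parseval's identity, the Cauchy–Schwarz inequality and (4) give $|\int v\,\Phi'|\le|a|\,\|v\|_H$ for every step function $v$. Equivalently, $\sum_i(\int v\,\varphi_i')^2\le\|v\|_H^2$.

Taking for $v$ linear combinations of indicators $1_{[0,s]}$, we see that $\mathbb E[B_sB_t]-\sum_i\varphi_i(s)\varphi_i(t)$ is a covariance function. A centered Gaussian process $R$ with this covariance satisfies $\mathbb E(R_t-R_s)^2\le|t-s|^{2H}$, so it has a continuous version. We may therefore realize the noise as
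$$
B=R+\sum_{i=1}^N\xi_i\varphi_i,\tag{9}
$$
where $\xi\sim\mathcal N(0,I_N)$ is independent of $\mathcal R=\sigma(R,U)$. Below, $\partial_i$ and $\nabla_\xi$ denote derivatives with respect to $\xi$.

*Step 2: The effect of one bump.* Let $t$ be a grid point. By (3), $\partial_iX_t=\int J_{s,t}\,\varphi_i'(s)\,ds$ if $t>t_i$, and $\partial_iX_t=0$ otherwise. The weight $\varphi_i'$ annihilates affine functions, and $\int|\varphi_i'|\lesssim h^H$. Thus Lemma 2 iii) gives $\|\partial_iX_t\|_2\lesssim h^{\beta+H}=h^{1+\alpha H}$. With the Gaussian Poincaré inequality,
$$
\big\|X_t-\mathbb E[X_t\mid\mathcal R]\big\|_2\le\big\|\,|\nabla_\xi X_t|\,\big\|_2\le\varepsilon:=C_1h^{1/2+\alpha H}.\tag{10}
$$
Note that $\varepsilon/h^H=C_1h^{\beta-1/2}=o(1)$.

Next we identify the leading term of $\partial_iX_1$. Set
$$
J_i=J_{t_i,1},\qquad s_i=\sin(\lambda X_{t_i}),\qquad Z_i=h^{-1-2H}\int\varphi_i(s)\,(B_s-B_{t_i})\,ds .
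$$
All moments of $J_i$ and $Z_i$ are bounded. By Lemma 2 i),
$$
\Big\|\partial_iX_1+J_i\int A_s\,\varphi_i'(s)\,ds\Big\|_2\lesssim h^{H+2\beta_0}=o(1)\,h^{1+\alpha H}.
$$
By Lemma 2 ii) and (8), the frequencies $q^j\ne\lambda$ contribute at most $C\omega^{3-\alpha}h^{1+\alpha H}$ in $L^2(\Omega)$ to $-J_i\int A\,\varphi_i'$. After integration by parts, the frequency $\lambda$ contributes
$$
LJ_i\,\lambda^{1-\alpha}\int\varphi_i(s)\cos(\lambda X_s)\,ds .
$$
For $s\in[t_i,t_i+h]$, Taylor's formula and Lemma 1 give
$$
\big\|\cos(\lambda X_s)-\cos(\lambda X_{t_i})+\lambda s_i(B_s-B_{t_i})\big\|_4\lesssim\omega^2+\omega h^{H_1-H}.
$$
The constant term drops out because $\int\varphi_i=0$. Since $\int|\varphi_i|\lesssim h^{1+H}$ and $\lambda^{1-\alpha}h^{1+H}=\omega^{1-\alpha}h^{1+\alpha H}$, we arrive at
$$
\partial_iX_1=\omega^{2-\alpha}h^{1+\alpha H}\big(-LJ_is_iZ_i+\rho_i\big),\qquad\|\rho_i\|_2\le C\omega+o(1).\tag{11}
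$$

*Step 3: The factors $s_i$ and $J_i$ are nearly $\mathcal R$-measurable.* Let $g_i=-\mathbb E[s_i\mid\mathcal R]$, so that $|g_i|\le1$. Comparing $s_i$ with $\sin(\lambda\,\mathbb E[X_{t_i}\mid\mathcal R])$ and using (10), we get
$$
\|g_i+s_i\|_2\le\lambda\varepsilon=o(1).
$$

We have $\log J_i=\int_{t_i}^1b'(X_s)\,ds$. Fix $j_0$. By Lemma 1, the frequencies $q^j$ with $j>j_0$ contribute at most $Cq^{j_0(1-\alpha-1/(2H))}$ to this integral in $L^2(\Omega)$. The remaining part of $b'$ is Lipschitz, with a constant independent of $K$ and $m$. By (10) and Lemma 1, each $X_s$ is within $Ch^H$ in $L^2(\Omega)$ of $\mathbb E[X_t\mid\mathcal R]$, where $t$ is the grid point preceding $s$. Letting first $K\to\infty$ and then $j_0\to\infty$ shows that
$$
\big\|\log J_i-\mathbb E[\log J_i\mid\mathcal R]\big\|_2=o(1).
$$
Put $\bar J_i=\exp\mathbb E[\log J_i\mid\mathcal R]$. By Jensen's inequality all moments of $\bar J_i$ are bounded. The inequality $|e^x-e^y|\le|x-y|(e^x+e^y)$ gives $\|J_i-\bar J_i\|_1=o(1)$, and interpolation gives $\|J_i-\bar J_i\|_2=o(1)$.

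*Step 4: A correlation bound.* By (9), $Z_i-\xi_i\|\varphi\|_{L^2}^2$ is $\mathcal R$-measurable. Hence Step 3 implies
$$
\mathbb E[-g_i\xi_iJ_is_iZ_i]=\mathbb E[\bar J_ig_i^2\xi_iZ_i]+o(1)=\|\varphi\|_{L^2}^2\,\mathbb E[\bar J_ig_i^2]+o(1)=\|\varphi\|_{L^2}^2\,\mathbb E[J_is_i^2]+o(1).\tag{12}
$$
Let $W=N^{-1}\sum_is_i^2\in[0,1]$. Since $\sin^2x=(1-\cos2x)/2$ and $\lambda\|X_s-X_{t_i}\|_1\lesssim\omega$ on the $i$-th cell, Lemma 1 gives
$$
\mathbb EW\ge\frac12-\frac12\Big\|\int_0^1\cos(2\lambda X_s)\,ds\Big\|_1-C\omega\ge\frac12-C\omega-o(1).
$$
So $\mathbb EW\ge1/4$ for small $\bar\omega$ and large $K$. As $J_i\ge1/M$, the Cauchy–Schwarz inequality yields
$$
\frac1N\sum_i\mathbb E[J_is_i^2]\ge\mathbb E[W/M]\ge\frac{(\mathbb EW)^2}{\mathbb EM}\ge c_1>0 .
$$
Set $c_2=Lc_1\|\varphi\|_{L^2}^2$. From (11) and (12),
$$
\mathbb E\sum_{i=1}^Ng_i\xi_i\,\partial_iX_1\ge N\omega^{2-\alpha}h^{1+\alpha H}\big(c_2-C\omega-o(1)\big).
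$$
Now fix $\bar\omega$ so small that also $C\bar\omega\le c_2/4$. This fixes $q$. Since $Nh^{1+\alpha H}=\sqrt N\varepsilon/C_1$, there are $\kappa\in(0,1]$ and $K_0$, depending only on $H,\alpha,L$, such that
$$
\mathbb E\sum_{i=1}^Ng_i\xi_i\,\partial_iX_1\ge\kappa\sqrt N\,\varepsilon\qquad\text{for all }m\ge K\ge K_0.\tag{13}
$$

*Step 5: Conclusion.* Given $n$, take the smallest $K\ge K_0$ for which $N\ge16n/\kappa^2$. Then $N\lesssim n$, and so $\varepsilon\gtrsim n^{-1/2-\alpha H}$.

By (9), an algorithm observes $\mu_j(R)+\langle a_j,\xi\rangle$ with $a_j=(\mu_j(\varphi_i))_{i\le N}$. Given $\mathcal R$, these are adaptive linear measurements of $\xi$. By (10) and (13), Lemma 3 below applies to $F=X_1$. It shows that
$$
\mathbb P\big(|X_1-\hat X|>\kappa\varepsilon/24\big)\ge(\kappa/24)^6
$$
for every algorithm of cost at most $n$ and every $m\ge K$. Keep the algorithm fixed and let $m\to\infty$. The solutions converge in probability to the solution with drift $b^*$. For that solution the same bound therefore holds with threshold $\kappa\varepsilon/48$. $\square$

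### 4.3 An inequality for adaptive linear measurements

Let $\xi\sim\mathcal N(0,I_N)$ be independent of a $\sigma$-field $\mathcal R$. Put $\mathcal G_0=\mathcal R$ and $\mathcal G_j=\mathcal G_{j-1}\vee\sigma(\langle a_j,\xi\rangle)$, where $a_j\in\mathbb R^N$ is $\mathcal G_{j-1}$-measurable. Let $\nu$ be a stopping time for this filtration with $\mathbb E\nu\le n$.

A single measurement can reveal the part of a functional which is linear in $\xi$. The next lemma shows that a quadratic part spread over all coordinates cannot be revealed cheaply.

**Lemma 3.** *Let $F$ be square integrable and $\mathcal R\vee\sigma(\xi)$-measurable, and continuously differentiable in $\xi$ with bounded gradient. Let $g_1,\dots,g_N$ be $\mathcal R$-measurable with $|g_i|\le1$. Suppose that for some $\varepsilon>0$ and $\kappa\in(0,1]$,*
$$
\mathbb E|\nabla_\xi F|^2\le\varepsilon^2,\qquad\mathbb E\sum_ig_i\xi_i\,\partial_iF\ge\kappa\sqrt N\varepsilon,\qquad n\le\kappa^2N/16 .
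$$
*Then every $\mathcal G_\nu$-measurable $\hat F$ satisfies $\mathbb P(|F-\hat F|>\kappa\varepsilon/24)\ge(\kappa/24)^6$.*

*Proof.* We start from the standard fact that Gaussian laws remain Gaussian under adaptive conditioning (Traub, Wasilkowski and Woźniakowski, 1988). Let $Q_j$ be the orthogonal projection onto the span of $a_1,\dots,a_j$, which is $\mathcal G_{j-1}$-measurable. Given $\mathcal G_{j-1}$, observing $\langle a_j,\xi\rangle$ amounts to observing $(Q_j-Q_{j-1})\xi$. By induction, $Q_j\xi$ is $\mathcal G_j$-measurable and $(I-Q_j)\xi$ has law $\mathcal N(0,I-Q_j)$ given $\mathcal G_j$.

Put $Q=Q_\nu$, $P=I-Q$ and $\eta=P\xi$. Then $\eta\sim\mathcal N(0,P)$ given $\mathcal G_\nu$. Moreover $\mathbb E\operatorname{tr}Q\le n$. Since $\{\nu\ge j\}\in\mathcal G_{j-1}$,
$$
\mathbb E|Q\xi|^2=\sum_{j\ge1}\mathbb E\big[1_{\{\nu\ge j\}}\,|(Q_j-Q_{j-1})\xi|^2\big]\le\mathbb E\nu\le n .
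$$

Let $G=\operatorname{diag}(g_1,\dots,g_N)$ and
$$
S=N^{-1/2}\big(\langle\eta,G\eta\rangle-\operatorname{tr}(PG)\big).
$$
Given $\mathcal G_\nu$, the variable $\sqrt NS$ has the law of $\sum_{l\le N}\gamma_l(z_l^2-1)$, with $|\gamma_l|\le1$ and independent standard normal $z_l$. Hence $\mathbb E[S\mid\mathcal G_\nu]=0$ and $\|S\|_4\le60^{1/4}<3$.

Conditional Gaussian integration by parts gives $\sqrt N\,\mathbb E[FS]=\mathbb E\langle\nabla_\xi F,PG\eta\rangle$. Further,
$$
G\xi-PG\eta=GQ\xi+QG\eta,\qquad\mathbb E|GQ\xi|^2\le n,\qquad\mathbb E|QG\eta|^2=\mathbb E\operatorname{tr}(QGPGQ)\le n.
$$
Therefore
$$
\mathbb E[FS]\ge\kappa\varepsilon-2\varepsilon\sqrt{n/N}\ge\kappa\varepsilon/2 .
$$

Set $Y=(F-\mathbb E[F\mid\mathcal R])/\varepsilon$ and $\hat Y=(\hat F-\mathbb E[F\mid\mathcal R])/\varepsilon$. The Poincaré inequality gives $\|Y\|_2\le1$. Let $\delta=\kappa/24$, and let $\mathsf T$ denote truncation to $[-\delta^{-2},\delta^{-2}]$. Since $\mathbb E[S\,\mathsf T\hat Y]=0$,
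$$
\begin{aligned}
12\delta\le\mathbb E[YS]&\le\mathbb E\big|(Y-\mathsf TY)S\big|+\mathbb E\big|(\mathsf TY-\mathsf T\hat Y)S\big|\\
&\le3\,\mathbb P(|Y|>\delta^{-2})^{1/4}+3\delta+6\delta^{-2}\,\mathbb P(|Y-\hat Y|>\delta)^{1/2}.
\end{aligned}
$$
By Chebyshev's inequality, the first term in the last line is at most $3\delta$. Thus $\mathbb P(|Y-\hat Y|>\delta)\ge\delta^6$. $\square$

## Appendix A: Further proofs

Splitting the sum at $2^k=\ell^{-H}$ shows that for $0<\gamma<1/(2H)$ and $0<\ell\le1$,
$$
\sum_{k\ge0}2^{k\gamma}\min\big\{\ell,\ \ell^{1/2}2^{-k/(2H)}\big\}\le C_\gamma\,\ell^{1-\gamma H}.\tag{14}
$$
When we sum over blocks, the block $k=0$ is estimated by its supremum norm.

**Proof of Lemma 1.** Let $\mathbb E_u$ denote conditional expectation given $(B_v)_{v\le u}$. For $u<r$, the vector $B_r-\mathbb E_uB_r$ is independent of this past. Its law is $\mathcal N(0,\sigma^2I)$ with $c(r-u)^{2H}\le\sigma^2\le(r-u)^{2H}$, by the Mandelbrot–Van Ness representation.

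Fix $a\in(1-1/(2H),\alpha)$, with $a<0$ if $H<1/2$ and $0<a<1$ if $H\ge1/2$. Following Galeati and Gerencsér (2025), we measure the predictability of $\theta$. Let $\Lambda$ be the smallest constant such that
$$
\mathbb E_u|\theta_r-\mathbb E_u\theta_r|\le\Lambda(r-u)^{1+aH}\quad\text{a.s., for all }u<r .
$$
If $H\ge1/2$, then $b$ is bounded and $a$-Hölder, with constants $\lesssim1$. Comparing $\theta_r$ with $\theta_u+\int_u^rb(\theta_u+\mathbb E_uB_v)\,dv$ gives
$$
\mathbb E_u|\theta_r-\mathbb E_u\theta_r|\lesssim\int_u^r\big((v-u)+(v-u)^H\big)^a\,dv .
$$
So $\Lambda\lesssim1$ in this case. If $H<1/2$, then $\Lambda<\infty$ because a finite drift is bounded, and we derive a uniform bound at the end.

Put $\tau=\lambda^{-1/H}\le1$. We have $\|\nabla f\|_\infty\lesssim\lambda$, and the convolution of $f$ with $\mathcal N(0,\sigma^2I)$ is bounded by $Ce^{-c\lambda^2\sigma^2}$ (Bahouri, Chemin and Danchin, 2011, Lemmas 2.1 and 2.4). Replacing $\theta_r$ by $\mathbb E_u\theta_r$, we find
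$$
|\mathbb E_uf(X_r)|\lesssim e^{-c((r-u)/\tau)^{2H}}+\Lambda\lambda(r-u)^{1+aH}.\tag{15}
$$
Let $\delta=\tau^{(H+3/2)/(2+aH)}$. The exponent is less than one because $aH>H-1/2$. Consequently $\delta\ge\tau$ and
$$
\lambda\delta^{2+aH}=\tau^{3/2},\qquad\lambda\delta^{1+aH}\le\tau^{1/2},\qquad e^{-c(\delta/\tau)^{2H}}\lesssim\tau^{1/2}.
$$

Let $\ell=t-s$. The integral in the lemma is trivially bounded by $\ell$, so assume $\ell\ge\tau$. For $r\in[s,t]$ put $r^-=\max(s,r-\delta)$ and $Y_r=f(X_r)-\mathbb E_{r^-}f(X_r)$. By (15),
$$
\int_s^t|\mathbb E_{r^-}f(X_r)|\,dr\lesssim\tau+(1+\Lambda)\,\ell\,\tau^{1/2}.\tag{16}
$$
Let $s\le u\le r$. If $u\le r^-$, then $\mathbb E_uY_r=0$. Otherwise $r-u<\delta$, and (15) applies to both terms of $\mathbb E_uY_r=\mathbb E_uf(X_r)-\mathbb E_{r^-}f(X_r)$. Therefore
$$
\int_u^t|\mathbb E_uY_r|\,dr\lesssim\tau+\Lambda\lambda\delta^{2+aH}=\tau\big(1+\Lambda\sqrt\tau\big).
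$$
The martingale $u\mapsto\int_s^uY_r\,dr+\int_u^t\mathbb E_uY_r\,dr$ starts at zero and ends at $\int_s^tY_r\,dr$. Since $|Y_r|\le2$, its increments over steps of length at most $\tau$ are bounded by $C\tau(1+\Lambda\sqrt\tau)$. Apply the Azuma–Hoeffding inequality with $\lceil\ell/\tau\rceil$ steps, conditionally on the past at time $s$, and add (16). This gives
$$
\Big(\mathbb E_s\Big|\int_s^tf(X_r)\,dr\Big|^p\Big)^{1/p}\le C\sqrt p\,\big(1+\Lambda\sqrt\ell\big)\min\big\{\ell,\sqrt{\ell\tau}\big\},\tag{17}
$$
with $C$ independent of $p$. For $H\ge1/2$ the lemma follows, since $\Lambda\lesssim1$ and $|\theta_t-\theta_s|\lesssim\ell$.

Let $H<1/2$. Apply (17) to the coordinates of the blocks $b_k$, and use (14) with $\gamma=-a$, to get
$$
\big(\mathbb E_s|\theta_t-\theta_s|^p\big)^{1/p}\le C\sqrt p\,\big(1+\Lambda\sqrt\ell\big)\,\ell^{1+aH}.\tag{18}
$$
Split $[s,t]$ into $l$ equal parts and apply (18) with $p=1$ to each part. Since $\mathbb E_s|\theta_t-\mathbb E_s\theta_t|\le2\,\mathbb E_s|\theta_t-\theta_s|$, we obtain
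$$
\Lambda\le2C\big(l^{-aH}+\Lambda\,l^{-aH-1/2}\big).
$$
As $aH+1/2>0$ and $\Lambda<\infty$, a sufficiently large fixed $l$ yields $\Lambda\lesssim1$. Both assertions now follow from (17), (18) and $1+aH>H+1/2$. $\square$

**Proof of Lemma 2.** *i)* Choose $\beta_1\in(\beta_0,\min(\beta,1))$ and put $\gamma=(1-\beta_1)/H$. Then $0<\gamma<1/(2H)$ and $\|\nabla b_k\|_\infty\lesssim2^{k\gamma}$. Lemma 1 and (14) give
$$
\|A_t-A_s\|_p\le C\sqrt p\,|t-s|^{\beta_1}.
$$
Let $[\cdot]$ denote the $\beta_0$-Hölder seminorm. The Garsia–Rodemich–Rumsey inequality yields $\|[A]\|_p\le C\sqrt p$ for all $p$, so $[A]$ is sub-Gaussian.

We have $J_{u,t}-J_{s,t}=-\int_s^uJ_{r,t}\,dA_r$ and $2\beta_0>1$. Young's inequality (Friz and Victoir, 2010, Chapter 6) gives
$$
\big|J_{u,t}-J_{s,t}+J_{s,t}(A_u-A_s)\big|\le C\,[J_{\cdot,t}]_{[s,u]}\,[A]\,(u-s)^{2\beta_0}.
$$
Consider an interval of length $\ell$ for which $[A]\ell^{\beta_0}$ is at most a small constant. There the last bound implies $[J_{\cdot,t}]\le2[A]\sup|J_{\cdot,t}|$, and hence $\sup|J_{\cdot,t}|$ is at most twice the value at the right endpoint. Iterating over $O(1+[A]^{1/\beta_0})$ such intervals proves the two upper bounds with
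$$
M=C\exp\big(C[A]^{1/\beta_0}\big).
$$
All moments of $M$ are bounded because $1/\beta_0<2$. If $d=1$, then $J_{s,t}=e^{A_t-A_s}\ge e^{-[A]}\ge1/M$, after enlarging $C$.

*ii)* Let $T=[s,s+h]$, $u\in T$ and $x=2^kh^H$. If $x\le1$, then
$$
\big\|A^k_u-A^k_s-(u-s)\nabla b_k(X_s)\big\|_p\lesssim h\,\|\nabla^2b_k\|_\infty\,h^H\lesssim h^\beta x^{2-\alpha}.
$$
If $x>1$, then $k\ge1$, and Lemma 1 gives
$$
\|A^k_u-A^k_s\|_p\lesssim2^{k(1-\alpha)}h^{1/2}2^{-k/(2H)}=h^\beta x^{1-\alpha-1/(2H)}.
$$

*iii)* Since $\sum_kw(2^kh^H)\lesssim1$, part ii) gives $E_{1,2p}(A,T)\lesssim h^\beta$. If $\alpha<1$, Lemma 1 and (14) with $\gamma=1-\alpha$ give $E_{0,2p}(A,T)\lesssim h^\beta$. By part i) and Hölder's inequality,
$$
E_{\zeta,p}(J_{\cdot,t},T)\lesssim E_{\zeta,2p}(A,T)+h^{2\beta_0},\qquad\zeta\in\{0,1\}.
$$
The claim follows because $2\beta_0>\beta$. $\square$
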